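# A Short Proof of the Converse for Interactive Data Exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two parties hold correlated random variables, and each wants to learn the other's. Tyagi, Viswanath, and Watanabe showed that the communication required is governed by the tail of $h(X|Y)+h(Y|X)$. Their main theorem, a single-shot converse, was proved through secret key agreement, hypothesis testing, and spectrum slicing. We prove a stronger converse by two applications of the Cauchy–Schwarz inequality. The bound has no slicing parameters and is attained by an explicit family of sources. We also give a protocol whose overhead is logarithmic. Together, the two bounds recover the optimal rate for general sources and the second-order expansion for IID sources, with the remainder improved from $o(\sqrt n)$ to $O(\log n)$.

## I. Introduction

Party 1 knows $X$, Party 2 knows a correlated $Y$, and they talk until both know the pair, except with probability $\varepsilon$. How long must the conversation be? Tyagi, Viswanath, and Watanabe [1] showed that the answer is roughly the $\varepsilon$-tail of the random variable $h(X|Y)+h(Y|X)$. Their main contribution is the lower bound, which holds for any number of rounds of interaction.

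The proof in [1] first conditions the source on a slice of its spectrum where it is almost uniform. It then extracts a secret key from the exchanged data by the leftover hash lemma. The length of that key is bounded by the conditional independence testing bound of [4], and the resulting type II error is estimated by a tail probability.

We show that all of these steps can be dropped. A protocol partitions the inputs into rectangles, and within each rectangle the correctly exchanged pairs form a matching. Applying Cauchy–Schwarz once inside each rectangle and once across the rectangles gives the converse, with a smaller loss than in [1].

*Related work.* El Gamal and Orlitsky [2] introduced the problem and proved that error-free exchange needs $H(X|Y)+H(Y|X)$ bits on average. Csiszár and Narayan [3] found the optimal rate for independent and identically distributed (IID) sources with vanishing error, and connected it to secret keys. The secret key method of [1] was extended to protocol simulation in [5]. Later, Tyagi and Watanabe [6] proved strong converses for interactive problems with IID sources by a change of measure, building on work of Gu and Effros. Section VIII relates that method to our proof.

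Our ingredients are classical. The rectangle property is due to Yao [7] (see [8]), and the matching structure underlies the zero-error theory of data exchange [2]. Bounding the probability of correctly decoded inputs of large entropy density is the usual information spectrum argument for Slepian–Wolf coding [9], [10, Lemma 7.2.2]. What we add is the square-root weighting that carries this argument over to interactive protocols. We know of no earlier proof of the converse along these lines.

Our protocol uses incremental hashing with an acknowledgment, as in [11]–[13] and [1]. Letting both parties increase their hash lengths together appears in [14]. We combine this with the standard device of a reserved escape symbol, which makes the feedback almost free.

*Organization.* Section II sets up the problem and Section III summarizes the results. Section IV gives the protocol. Section V contains the new proof of the converse and does not depend on Section IV. Sections VI and VII derive the asymptotic results, and Section VIII concludes.

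## II. Problem formulation

The variables $X$ and $Y$ take values in finite sets $\mathcal X$ and $\mathcal Y$, from which we discard any values of probability zero. Logarithms are to base 2, with $\log 0=-\infty$, and $(u)_+=\max\{u,0\}$.

As in [1], a *protocol* is a finite binary tree in which each internal vertex belongs to one of the parties. Starting from the root, the owner of the current vertex sends a bit that selects the next vertex. This bit is a function of the owner's observation and of the private and public coins available to it. All coins are independent of $(X,Y)$.

At a leaf, Party 1 computes $\hat Y$ and Party 2 computes $\hat X$, each from the leaf, its own observation, and its coins. The *length* of the protocol is the depth of the tree.

**Definition 1.** Let $0\le\varepsilon<1$. A protocol attains *$\varepsilon$-data exchange* ($\varepsilon$-DE) if $\mathbb P(\hat X=X,\ \hat Y=Y)\ge1-\varepsilon$. The least length of such a protocol is denoted by $L_\varepsilon(X,Y)$.

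The success probability is an average over the coins, so some fixed value of the coins does at least as well. Hence $L_\varepsilon(X,Y)$ is attained by a deterministic protocol.

For $(x,y)$ in the support of $P_{XY}$, put $h(x|y)=-\log P_{X|Y}(x|y)$ and $h(y|x)=-\log P_{Y|X}(y|x)$. The *sum conditional entropy density* of [1] is

$$
h(x\triangle y)=h(x|y)+h(y|x)=\log\frac{P_X(x)P_Y(y)}{P_{XY}(x,y)^2}. \tag{1}
$$

We write $P_\gamma=\mathbb P\big(h(X\triangle Y)>\gamma\big)$ for its tail.

## III. Summary of results

**A protocol with logarithmic overhead.** For $\gamma\ge 0$ and $0<\delta<1$, error probability $P_\gamma+\delta$ is attainable with $\gamma+O\big(\log\frac{\gamma+2}{\delta}\big)$ bits (Theorem 1).

**The converse.** The main theorem of [1], stated there as Theorems 4 and 10, reads as follows. Given $\lambda_{\min}<\lambda_{\max}$ and $\Delta>0$, let $N=(\lambda_{\max}-\lambda_{\min})/\Delta$. Let $\mathcal T_0$ be the set of pairs with $-\log P_{XY}(x,y)\notin[\lambda_{\min},\lambda_{\max})$. Then, for $0\le\varepsilon<1$, $0<\eta<1-\varepsilon$, and $\gamma>0$,

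$$
\begin{aligned}
L_\varepsilon(X,Y)\ge{}&\gamma+3\log\Big(P_\gamma-\varepsilon-P_{XY}(\mathcal T_0)-\frac1N\Big)_+\\
&+\log(1-2\eta)-\Delta-6\log N-4\log\frac1\eta-1 .
\end{aligned}\tag{2}
$$

The bound is read as vacuous when $\eta\ge1/2$. We prove the stronger inequality

$$
L_\varepsilon(X,Y)\ge\gamma+2\log(P_\gamma-\varepsilon)_+
$$

in Theorem 2 and deduce (2) in Corollary 3.

**Asymptotic optimality.** The two single-shot bounds give the optimal rate for every sequence of sources (Theorem 4). For IID sources they determine $L_\varepsilon$ to within $O(\log n)$ bits (Theorem 5). This recovers Results 3, 4, and 5 of [1].

## IV. A single-shot protocol with logarithmic overhead

The parties take turns sending hash symbols. The first party to decode announces this and then uses all the remaining turns. No separate negative acknowledgment is needed, because a party that is still waiting simply sends another hash symbol.

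### A. Description of the protocol

Fix $\gamma\ge0$ and an integer $k$ with $2^k\ge\gamma+8$. Put

$$
q=2^k-1,\qquad m=\Big\lfloor\frac{\gamma}{\log q}\Big\rfloor+7 .
$$

Then $7\le m\le\gamma+7\le q$. The protocol has $m$ slots of $k$ bits. Each slot carries either a hash symbol from $\{1,\dots,q\}$ or the one remaining symbol, ACK.

Public coins assign independent uniform strings $F(x),G(y)\in\{1,\dots,q\}^m$ to all $x\in\mathcal X$ and $y\in\mathcal Y$. For $i\ge1$, define the lists

$$
\mathcal X_i(y)=\{x':P_{X|Y}(x'|y)\ge q^{2-i}\},\qquad
\mathcal Y_i(x)=\{y':P_{Y|X}(y'|x)\ge q^{2-i}\}.
$$

Each list has at most $q^{i-2}$ elements.

**Protocol 1.**

1. The slots alternate between the parties, beginning with Party 1, until an ACK is sent. All later slots belong to the sender of the ACK.
2. The owner of a slot sends ACK if it has decoded and no ACK has yet been sent. Otherwise it sends the next unsent symbol of its own string, $F(X)$ or $G(Y)$.
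3. On receiving its $i$th hash symbol, Party 2, unless it has already decoded, looks for $x'\in\mathcal X_i(Y)$ such that $F(x')$ begins with the $i$ symbols received. If it finds one, it *decodes* by fixing $\hat X=x'$. Party 1 does the same with $\mathcal Y_i(X)$ and $G$.

Ties are broken arbitrarily, and a party that never decodes outputs an arbitrary value. The owner of each slot is determined by the earlier transcript, so this is a protocol in the sense of Section II.

**Theorem 1 (Single-shot upper bound).** *If $\gamma\ge0$ and $k$ is an integer with $2^k\ge\gamma+8$, then Protocol 1 has length at most $\gamma+7k+1$ and error probability at most $P_\gamma+2^{-k}$.*

### B. Proof of Theorem 1

We have $k=\log q+\log(1+1/q)$ and $\gamma\log(1+1/q)\le q\log(1+1/q)\le\log e\le\log q$. Therefore the length is

$$
mk\le\frac{\gamma k}{\log q}+7k\le\gamma+1+7k .
$$

Now fix $(x,y)$ in the support with $h(x\triangle y)\le\gamma$. It suffices to show that the protocol fails on this pair with probability at most $2^{-k}$. The least indices for which $x\in\mathcal X_a(y)$ and $y\in\mathcal Y_b(x)$ are

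$$
a=\Big\lceil\frac{h(x|y)}{\log q}\Big\rceil+2,\qquad
b=\Big\lceil\frac{h(y|x)}{\log q}\Big\rceil+2 .
$$

The integer $a+b+1$ is less than $\gamma/\log q+7$, so it is at most $m$.

Say that a *collision* occurs if either of the following holds:

- for some $i\le a$ and some $x'\in\mathcal X_i(y)\setminus\{x\}$, the strings $F(x')$ and $F(x)$ agree in their first $i$ symbols;
- for some $i\le b$ and some $y'\in\mathcal Y_i(x)\setminus\{y\}$, the strings $G(y')$ and $G(y)$ agree in their first $i$ symbols.

Each of these $a+b$ lists contributes probability at most $q^{i-2}q^{-i}=q^{-2}$. A collision therefore has probability at most

$$
\frac{a+b}{q^2}\le\frac{q-1}{q^2}\le\frac1{q+1}=2^{-k}.
$$

Suppose there is no collision. Then Party 2 decodes exactly when it receives its $a$th hash symbol, Party 1 decodes exactly when it receives its $b$th, and both decode correctly.

If $a\le b$, Party 2 sends ACK in slot $2a$, having sent $a-1$ hash symbols, and Party 1 needs $b-a+1$ more. If $a>b$, Party 1 sends ACK in slot $2b+1$, having sent $b$ hash symbols, and Party 2 needs $a-b$ more. In both cases the exchange is complete after slot $a+b+1\le m$. ∎

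## V. Converse bound

**Theorem 2 (Single-shot converse).** *For every $0\le\varepsilon<1$ and every real $\gamma$,*

$$
L_\varepsilon(X,Y)\ge\gamma+2\log(P_\gamma-\varepsilon)_+ .
$$

The idea is to give the pair $(x,y)$ the weight $\sqrt{P_X(x)P_Y(y)}$. By (1), a pair with $h(x\triangle y)>\gamma$ has probability at most $2^{-\gamma/2}$ times its weight. We show that the pairs exchanged correctly by an $l$-bit protocol have total weight at most $2^{l/2}$.

### A. Proof of Theorem 2

Take a deterministic protocol of length $l$ that attains $\varepsilon$-DE. The inputs that reach a given vertex form a rectangle $A\times B$: this holds at the root, and each bit splits either $A$ or $B$. Thus the leaves $t$, of which there are at most $2^l$, partition $\mathcal X\times\mathcal Y$ into rectangles $A_t\times B_t$. In particular,

$$
\sum_tP_X(A_t)P_Y(B_t)=1. \tag{3}
$$

Let $S_t$ be the set of pairs of positive probability in $A_t\times B_t$ that are exchanged correctly and satisfy $h(x\triangle y)>\gamma$. At leaf $t$, the output $\hat Y$ depends only on $x$ and the output $\hat X$ depends only on $y$. Hence $S_t$ is a *matching*: each $x\in A_t$ and each $y\in B_t$ occurs in at most one of its pairs. Therefore

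$$
\begin{aligned}
P_\gamma-\varepsilon\ \le\ \sum_tP_{XY}(S_t)
&\le2^{-\gamma/2}\sum_t\ \sum_{(x,y)\in S_t}\sqrt{P_X(x)P_Y(y)}\\
&\le2^{-\gamma/2}\sum_t\sqrt{P_X(A_t)P_Y(B_t)}\\
&\le2^{-\gamma/2}\,2^{l/2}.
\end{aligned}
$$

The first line uses the error bound and (1). The second is Cauchy–Schwarz over the matching $S_t$. The third is Cauchy–Schwarz over the leaves, together with (3). Taking logarithms when $P_\gamma>\varepsilon$ proves the theorem, which is vacuous otherwise. ∎

### B. Comparison with the earlier bound

**Corollary 3 ([1, Theorems 4 and 10]).** *Inequality (2) holds for all values of its parameters.*

*Proof.* Let $\alpha=P_\gamma-\varepsilon-P_{XY}(\mathcal T_0)-1/N$. We may assume $\alpha>0$ and $\eta<1/2$, since (2) is otherwise vacuous. Then $N>1$, so every term on the second line of (2) is negative. Also $\alpha\le P_\gamma-\varepsilon\le1$, so $3\log\alpha\le2\log(P_\gamma-\varepsilon)$. Now apply Theorem 2. ∎

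**Example 1 (Theorem 2 is sharp).** Let $X$ and $Y$ be independent and uniform on $\{0,1\}^r$, and let $\varepsilon=1-2^{-s}$ for an integer $0\le s\le r$. Here $h(X\triangle Y)=2r$, so letting $\gamma\uparrow2r$ in Theorem 2 gives $L_\varepsilon(X,Y)\ge2r-2s$.

For a protocol of this length, let each party send its first $r-s$ bits and guess that the other's last $s$ bits equal its own. The two guesses are right together, with probability $2^{-s}$. Hence $L_\varepsilon(X,Y)=2r-2s$, and the coefficient 2 in Theorem 2 cannot be reduced.

## VI. General sources

For an arbitrary sequence $(\mathbf X,\mathbf Y)=\{(X_n,Y_n)\}_{n\ge1}$ of finite-valued sources, define

$$
\begin{aligned}
R^*(\mathbf X,\mathbf Y)&=\inf_{\varepsilon_n\to0}\ \limsup_{n\to\infty}\frac1nL_{\varepsilon_n}(X_n,Y_n),\\
\overline H(\mathbf X\triangle\mathbf Y)&=\inf\big\{R:\mathbb P\big(h(X_n\triangle Y_n)>nR\big)\to0\big\}.
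\end{aligned}
$$

Both quantities take values in $[0,\infty]$.

**Theorem 4.** *For every sequence of sources, $R^*(\mathbf X,\mathbf Y)=\overline H(\mathbf X\triangle\mathbf Y)$.*

*Proof.* If $R>\overline H(\mathbf X\triangle\mathbf Y)$, apply Theorem 1 with $\gamma=nR$ and $k=\lceil\log(nR+8)\rceil$. The error probability tends to zero and the length is at most $nR+O(\log n)$. So $R^*\le R$.

If $R<\overline H(\mathbf X\triangle\mathbf Y)$, there is a $c>0$ such that $\mathbb P(h(X_n\triangle Y_n)>nR)\ge2c$ for infinitely many $n$. For any $\varepsilon_n\to0$, Theorem 2 then gives $L_{\varepsilon_n}(X_n,Y_n)\ge nR+2\log c$ for infinitely many $n$. So $R^*\ge R$. ∎

## VII. Strong converse and second-order asymptotics

Let $(X^n,Y^n)$ consist of $n$ IID copies of $(X,Y)$. Write $H=H(X|Y)+H(Y|X)$ and $V$ for the mean and variance of $h(X\triangle Y)$. Let $Q$ be the standard Gaussian tail function.

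**Theorem 5.** *For every fixed $0<\varepsilon<1$,*

$$
-\log n-O(1)\ \le\ L_\varepsilon(X^n,Y^n)-nH-\sqrt{nV}\,Q^{-1}(\varepsilon)\ \le\ 7\log n+O(1).
$$

*In particular, the strong converse holds: $L_\varepsilon(X^n,Y^n)/n\to H$.*

*Proof.* Here $P_\gamma$ denotes the tail of $h(X^n\triangle Y^n)$, a sum of $n$ bounded IID variables. We claim that for large $n$ there are numbers $\gamma^\pm=nH+\sqrt{nV}\,Q^{-1}(\varepsilon)+O(1)$ with

$$
P_{\gamma^-}\ge\varepsilon+\frac1{\sqrt n},\qquad P_{\gamma^+}\le\varepsilon-\frac1{\sqrt n}. \tag{4}
$$

If $V=0$, take $\gamma^-=nH-1$ and $\gamma^+=nH$. If $V>0$, the Berry–Esseen theorem [15, Section XVI.5] gives a constant $C$ such that $|P_{nH+u\sqrt{nV}}-Q(u)|\le C/\sqrt n$ for all $n$ and all real $u$. In this case take

$$
\gamma^\pm=nH+\sqrt{nV}\,Q^{-1}\Big(\varepsilon\mp\frac{C+1}{\sqrt n}\Big).
$$

These numbers satisfy (4), and they have the claimed form because $Q^{-1}$ is Lipschitz near $\varepsilon$.

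Theorem 2 and (4) give $L_\varepsilon(X^n,Y^n)\ge\gamma^--\log n$.

For the upper bound, note that $\gamma^+\ge0$ because $P_{\gamma^+}<1$. Apply Theorem 1 with $\gamma=\gamma^+$ and $k=\lceil\log(\gamma^++n+8)\rceil=\log n+O(1)$. The error probability is at most $\varepsilon-1/\sqrt n+1/n\le\varepsilon$, and the length is at most $\gamma^++7\log n+O(1)$. ∎

## VIII. Discussion

The proof of Theorem 2 uses the protocol only through a partition into at most $2^l$ rectangles with local decoders. This is why the number of rounds plays no role.

The change of measure method of [6] offers another route to the same inequality, although we have not seen it used in this single-shot form. Suppose $P_\gamma>\varepsilon$, and let $(\tilde X,\tilde Y)$ have the law of $(X,Y)$ conditioned on $S=\bigcup_tS_t$. The protocol is error-free for this source, so the bound of [2] and the chain rule for divergence give

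$$
l\ge H(\tilde X|\tilde Y)+H(\tilde Y|\tilde X)\ge\gamma-2D(P_{\tilde X\tilde Y}\|P_{XY})=\gamma+2\log P_{XY}(S).
$$

That route leaves the treatment of interaction to the zero-error converse of [2]. The proof in Section V needs no earlier converse and no entropy inequality.

Theorem 1 does not supersede the single-shot protocol of [1]. That protocol can have smaller overhead when the spectrum of $h(X|Y)$ is very narrow. For IID sources it also uses only $O(n^{1/4})$ rounds, against $O(n/\log n)$ here. We have not revisited the results of [1] on error exponents or on noninteractive protocols, and Theorem 5 leaves the exact third-order term undetermined.
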